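\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fancybox}
\usepackage{hyperref}
\usepackage{thm-restate}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{algbox}
{\par\vskip 0.15in\noindent\begin{Sbox}\begin{minipage}{6.3in}}
{\end{minipage}\end{Sbox}\fbox{\TheSbox}\par\vskip 0.15in}

\newcommand{\MPC}{\ensuremath{\mathsf{MPC}}}
\newcommand{\DMSF}{D_{\mathrm{MSF}}}
\newcommand{\Dth}{D_{*}}
\newcommand{\poly}{\mathrm{poly}}

\title{Massively Parallel Minimum Spanning Forests\\ in Log-Diameter Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the minimum spanning forest problem in the massively parallel computation (\MPC{}) model, with $n^{\delta}$ words per machine and linear total memory. In this regime the connected components of a graph of diameter $D$ can be found in $O(\log D+\log\log n)$ rounds. For minimum spanning forests the best bound has remained $O(\log n)$. Coy, Czumaj, Mishra and Mukherjee (SPAA 2024) asked whether $O(\log \DMSF+\log\log n)$ rounds suffice, where $\DMSF$ is the diameter of the minimum spanning forest.

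We give a deterministic algorithm that achieves this bound. It rests on a weighted form of contraction, in which every vertex keeps its $k$ lightest edges and is contracted only for the weights above them. This lets a single computation, in linear memory, solve connectivity for all weight thresholds at once.

With the same structure we compute a spanning forest of an unweighted graph in $O(\log D+\log\log n)$ rounds, improving on $O(\log D\cdot\log\log n)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Large graphs are routinely processed on clusters in which no machine can hold more than a small part of the input. The Massively Parallel Computation (\MPC{}) model~\cite{KSV10,GSZ11} is the standard abstraction of such systems, and its main cost measure is the number of communication rounds. When a machine has $\Theta(n)$ words of memory, connectivity and minimum spanning forests take a constant number of rounds~\cite{Now21}. The more demanding regime gives each machine $n^{\delta}$ words, for a constant $\delta<1$, and gives all machines together a constant times the size of the input. There, simulating PRAM algorithms solves both problems in $O(\log n)$ rounds~\cite{AS87}. This is believed to be optimal in the worst case, because of the conjectured hardness of telling one cycle from two.

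The hard instances have long paths, and much better bounds are known when paths are short. Andoni, Song, Stein, Wang and Zhong~\cite{ASSWZ18} found connected components and a spanning forest in $O(\log D\cdot\log\log_{m/n}n)$ rounds, where $D$ is the largest diameter of a component. Behnezhad, Dhulipala, Esfandiari, {\L}\k{a}cki and Mirrokni~\cite{BDELM19} improved the bound for connected components to $O(\log D+\log\log_{m/n}n)$. Their result was later carried to the PRAM~\cite{LTZ20} and made deterministic~\cite{CC22,FGG22}. For inputs that are forests, $O(\log D)$ rounds suffice~\cite{BLMOU23}.

Minimum spanning forests have not shared in this progress. The natural parameter for them is $\DMSF$, the largest number of edges on a path in the minimum spanning forest. The algorithm of~\cite{ASSWZ18} takes $O(\log\DMSF)$ rounds if the total memory is polynomially larger than the input, but it does not beat $O(\log n)$ with linear memory. Coy, Czumaj, Mishra and Mukherjee~\cite{CCMM24} showed that, with linear memory, a candidate tree can be \emph{verified} in a number of rounds logarithmic in its diameter. For \emph{finding} the tree they record $O(\log n)$ as the state of the art, against a conditional lower bound of $\Omega(\log\DMSF)$. They ask whether $O(\log\DMSF)$, or possibly $O(\log\DMSF+\log\log n)$, rounds are achievable with linear memory.

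In this paper we obtain the latter bound. Our contraction step resembles the fast contraction of Dhulipala, Durfee, Kulkarni, Peng, Sawlani and Sun~\cite{DDKPSS20}, developed for batch-dynamic connectivity. They let every component take $k$ edges instead of one, so that a single step shrinks the instance by a factor polynomial in $k$. We show how to contract a weighted graph at such a rate without losing its minimum spanning forest.

\subsection{Our Results}

Let $G$ have $n$ vertices and $m$ edges, and let the total memory be $O(M)$ words, where $m+n\le M\le\poly(n)$. We write $\log\log_{M/n}n$ for $\max\{1,\log\log_{\rho}n\}$ with $\rho=\max\{2,M/n\}$. This quantity is always $O(\log\log n)$.

\subsubsection*{Minimum Spanning Forest}

We assume that the edge weights are distinct, breaking ties by edge names if necessary, so the minimum spanning forest (MSF) is unique. Our bound depends on a parameter that is at most $\DMSF$.

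\begin{definition}[Threshold diameter]
Let $G_\theta$ be the spanning subgraph of $G$ formed by the edges of weight at most $\theta$. The \emph{threshold diameter} $\Dth$ is the largest diameter, counted in edges, of a component of any $G_\theta$.
\end{definition}

Each component of $G_\theta$ is spanned by a subtree of the MSF, so $D\le\Dth\le\DMSF$. We round all three parameters up to $2$ if they are smaller. The gap between $\Dth$ and $\DMSF$ can be large. Give the edge $v_iv_{i+1}$ weight $2i$, and for $i\ge2$ give the edge $v_1v_{i+1}$ weight $2i+1$. The MSF is then a path on $n$ vertices, while $\Dth\le3$.

\begin{restatable}{theorem}{Main}\label{thm:main}
In the \MPC{} model with $n^{\delta}$ words per machine and total memory $O(M)$, there is a deterministic algorithm that computes the minimum spanning forest in
\[
O\bigl(\log\Dth+\log\log_{M/n}n\bigr)
\]
rounds, without knowing $\Dth$. In particular, it takes $O(\log\DMSF+\log\log n)$ rounds with total memory $O(m+n)$.
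\end{restatable}

With linear memory, the bound is $O(\log\DMSF)$ whenever $\DMSF\ge\log^{\Omega(1)}n$ or $m\ge n^{1+\Omega(1)}$. In these cases it also meets the stronger of the two targets in~\cite{CCMM24}. We do not remove the additive term for sparse graphs with shallower forests. The same term is present in the connectivity algorithms of~\cite{BDELM19,CC22,FGG22}.

\subsubsection*{Spanning Forest}

Theorem~\ref{thm:main} does not directly give a fast algorithm for unweighted graphs, since breaking ties can make $\Dth$ much larger than $D$. The best earlier bound that we know for a spanning forest is $O(\log D\cdot\log\log_{m/n}n)$~\cite{ASSWZ18,LTZ20}. We replace this product by a sum as well.

\begin{restatable}{theorem}{Forest}\label{thm:forest}
In the \MPC{} model with $n^{\delta}$ words per machine and total memory $O(M)$, there is a deterministic algorithm that computes a spanning forest of an unweighted graph in $O(\log D+\log\log_{M/n}n)$ rounds, without knowing $D$.
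\end{restatable}

\subsection{The \MPC{} Model}\label{sec:model}

\paragraph{Machines and Rounds.}
Fix a constant $0<\delta<1$. There are $O(M/n^{\delta})$ machines, each with $n^\delta$ words of $O(\log n)$ bits. The vertices are named $1,\dots,n$, a weight occupies $O(1)$ words, and the edges are initially spread over the machines arbitrarily. In a round, each machine computes for polynomial time and then sends and receives at most $n^{\delta}$ words. The output is a distributed list of edges. Logarithms are to base two, $n$ is sufficiently large, and hidden constants may depend on $\delta$.

\paragraph{Standard Operations.}
We use one result as a black box: $O(M)$ records of constant size can be sorted, and their prefix sums computed, deterministically in $O(1)$ rounds~\cite{Goo99,GSZ11}. As usual (see~\cite{ASSWZ18}), it follows that each of these operations takes $O(1)$ rounds when its input and output have size $O(M)$:
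\begin{itemize}
\item ranking the records that share a key, or taking their sum or minimum;
\item answering a batch of exact or predecessor lookups in a table;
\item making a prescribed number of copies of each record.
\end{itemize}

\subsection{Our Techniques}

An edge $uv$ belongs to the MSF exactly when the lighter edges do not connect $u$ to $v$. It is therefore enough to answer $m$ connectivity queries, each in a different graph $G_\theta$. There are two natural ways to apply known tools, and each has a cost.
\begin{enumerate}
\item \textbf{Contract only MSF edges.} A vertex with memory $k$ can try to learn its first $k$ steps of Prim's algorithm by repeated doubling, and then join a leader that it has reached. Contraction frees memory, so $k$ grows doubly exponentially as in~\cite{LPPP05,ASSWZ18}. However, each of the $\log\log n$ stages has to finish its doubling before the next can begin. This suggests a product of the two terms rather than a sum.
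\item \textbf{Solve each threshold separately.} The connectivity algorithm of~\cite{BDELM19} avoids this wait, since it may contract a vertex as soon as the vertex sees \emph{any} $k$ others. But a separate run for each threshold takes far too much memory.
\end{enumerate}
We follow the second approach and let all the runs share their memory.

\paragraph{Fast Contraction Above a Cutoff.}
Let each vertex $v$ list its $k$ lightest edges, and call the largest of their weights its cutoff $\tau(v)$. For every $\theta<\tau(v)$, the list contains all edges of $v$ in $G_\theta$. For every $\theta\ge\tau(v)$, it contains $k$ vertices of the component of $v$ in $G_\theta$. We choose a small set of pivots that meets all these lists. Above its cutoff, $v$ is represented by its pivot in a graph with about $\sqrt k$ times fewer vertices. Below its cutoff, $v$ stays where it is and needs only its list. One list thus serves all thresholds.

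As in~\cite{DDKPSS20}, taking $k$ edges per vertex buys a contraction by $k^{\Omega(1)}$. Their edges are random and their analysis uses expanders. Ours have to be the lightest edges, so we use leader selection in the manner of~\cite{ASSWZ18}, derandomized through hitting sets as in~\cite{CC22,FGG22}. The lists and pivots resemble the bunches and pivots of Thorup and Zwick~\cite{TZ05}.

\paragraph{Running All Levels at Once.}
Repeating the contraction with growing $k$ gives $L=O(\log\log n)$ levels. In each iteration, every level shortcuts paths of two list edges and passes edges to the level above. Overlapping the stages in this way follows~\cite{BDELM19}, and recalls the concurrent threads of Chong, Han and Lam~\cite{CHL01}. Shortcuts lower the cutoffs, so a vertex acquires several pivots over time, and we join them by extra edges.

For the analysis we fix one threshold and one path, and follow the path as its pieces rise through the levels. As in~\cite{BDELM19,LTZ20}, a potential on the path measures progress. An edge at level $i$ has potential $12^{-i}$. We show that every two iterations reduce the total by a constant factor, until at most one edge is left. This takes $O(\log\Dth+L)$ iterations.

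\paragraph{Recovering a Spanning Forest.}
In an unweighted graph, the edges created along the way contain a spanning forest of depth $O(L)$. We turn it into a forest of input edges by undoing the iterations one at a time, as is done for path-reporting hopsets~\cite{EM21}. An integer height at each vertex prevents cycles, so each step takes $O(1)$ rounds.

\subsection{Organization}

Section~\ref{sec:msf} states the three ingredients of Theorem~\ref{thm:main}. Section~\ref{sec:basic} gives a derandomization tool and the initial vertex reduction. Section~\ref{sec:contraction} proves the fast contraction lemma and builds the levels, and Section~\ref{sec:routes} bounds the number of iterations. Section~\ref{sec:algorithms} contains the query and MSF algorithms with their proofs. Section~\ref{sec:forest} treats spanning forests.

\section{Minimum Spanning Forest}\label{sec:msf}

This section collects what is needed for the main theorem.

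\Main*

\paragraph{Vertex Reduction.}
A few Bor\r{u}vka steps first give every remaining vertex a polylogarithmic amount of memory.

\begin{restatable}{lemma}{Reduce}\label{lem:reduce}
In $O(\log\log_{M/n}n)$ rounds we can contract a forest of edges of $G$, and discard isolated vertices, so that at most $M/\log^{16}n$ vertices remain. The threshold diameter does not increase. If the weights are distinct, all contracted edges belong to the MSF.
\end{restatable}

After any contraction we delete loops and keep one lightest edge from each set of parallel edges. Each remaining edge remembers the input edge that it came from.

\paragraph{Fast Contraction Lemma.}
The basic step applies to a simple weighted graph whose weights need not be distinct.

\begin{definition}[Lists and cutoffs]
Given an integer $k$, the \emph{list} $\Lambda(v)$ consists of the $k$ neighbors joined to $v$ by the lightest edges, with ties broken by name. If $v$ has fewer than $k$ neighbors, $\Lambda(v)$ contains all of them. The edges from $v$ to $\Lambda(v)$ are \emph{list edges}. We call $v$ \emph{full} if $|\Lambda(v)|=k$. The \emph{cutoff} $\tau(v)$ is the largest weight of an edge from $v$ to $\Lambda(v)$ if $v$ is full, and $\infty$ otherwise.
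\end{definition}

\begin{restatable}{lemma}{Contraction}\label{lem:contraction}
Let $H$ be a simple weighted graph with at most $N$ vertices, and let $k$ be a power of $16$. In $O(1)$ rounds we can compute all lists and cutoffs, and a \emph{pivot} $p(v)\in\Lambda(v)$ for each full vertex $v$, such that
\begin{enumerate}
\item there are at most $2N/\sqrt{k}$ distinct pivots;
\item every edge $uv$, apart from the at most $Nk$ list edges, has weight at least $\max\{\tau(u),\tau(v)\}$.
\end{enumerate}
We can process $O(\log n)$ instances together if the sum of $|E(H)|+Nk^2$ over them is $O(M)$.
\end{restatable}

\paragraph{Threshold Queries.}
A \emph{query} $(u,v,\theta)$ is \emph{true} if $u$ and $v$ are connected in $G_\theta$. Iterating the contraction gives a structure that answers such queries.

\begin{restatable}{theorem}{Structure}\label{thm:structure}
Let $G$ have at most $M/\log^{16}n$ vertices. There is an integer $L=O(\log\log_{M/n}n)$ with the following property. For any $T=O(\log n)$, in $O(T)$ rounds and total memory $O(M)$ we can build a structure that answers $O(M)$ queries in $O(L+1)$ rounds, such that
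\begin{enumerate}
\item every accepted query is true;
\item if $T\ge T_*:=5\log\Dth+18L+3$, then every true query is accepted.
\end{enumerate}
\end{restatable}

\section{Derandomization and Vertex Reduction}\label{sec:basic}

Each choice that our algorithms make could be made with pairwise independent coins. We remove the randomness by the method of conditional expectations, in the form used in~\cite{Lub93,CDP20}, and include the proof for completeness.

\begin{lemma}\label{lem:quadratic}
Let $Q(x_1,\dots,x_n)$ be a polynomial of degree at most two, given as a list of monomials with $O(\log n)$-bit integer coefficients. Let $X_1,\dots,X_n$ be independent bits with $\Pr[X_v=1]=2^{-j}\ge1/n$. In $O(1)$ rounds we can find $x\in\{0,1\}^n$ with $Q(x)\le\mathbb{E}\,Q(X)$. We can do so for $O(\log n)$ polynomials together if they have $O(M)$ monomials in total.
\end{lemma}

\begin{proof}
Identify the vertices with distinct elements of the field of order $2^h$, where $h=\lceil\log n\rceil$. A seed is a pair $(a,b)$ of field elements. It sets $x_v=1$ if the first $j$ bits of $av+b$ are zero. Under a uniform seed these bits are pairwise independent with mean $2^{-j}$, so the average of $Q$ over all seeds is $\mathbb{E}\,Q(X)$.

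We fix the $2h$ bits of the seed in $O(1)$ blocks of at most $(\delta/3)\log n$ bits. For each value of the next block, every machine sums its own monomials over all completions of the seed. This takes polynomial time and gives a vector of at most $n^{\delta/3}$ integers of $O(\log n)$ bits for each polynomial. The vectors are added along a tree of fan-in $n^{\delta/3}$, which has constant depth. We then broadcast the value with the smallest sum. The average of $Q$ over the remaining seeds never increases.
\end{proof}

\Reduce*

\begin{proof}
Suppose that $N$ vertices remain, none of them isolated. Each vertex $v$ selects a lightest incident edge, say to $f(v)$. Apply Lemma~\ref{lem:quadratic} with $j=1$ to
\[
Q(x)=-\sum_v(1-x_v)\,x_{f(v)}.
\]
At least $N/4$ vertices $v$ then have $x_v=0$ and $x_{f(v)}=1$. Their selected edges form vertex-disjoint stars, which we contract in $O(1)$ rounds. At most $3N/4$ vertices remain. With distinct weights, the lightest edge at a vertex is in the MSF, and the rest of the MSF is the MSF of the contracted graph.

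Fix $\theta$. If a contracted edge $vf(v)$ is heavier than $\theta$, then $v$ is isolated in $G_\theta$. So the new $G_\theta$ arises from the old one by contracting some of its edges and deleting some isolated vertices. No diameter increases.

If $M/n\ge\log^{16}n$, no step is needed. Otherwise $O(\log\log n)$ steps suffice, and in that case $\log\log n=O(\log\log_{M/n}n)$.
\end{proof}

\section{Fast Contraction}\label{sec:contraction}

We first prove the lemma for a single contraction, and then arrange contractions in levels.

\Contraction*

\begin{proof}
Lists and cutoffs are found by sorting. If $uv$ is not a list edge, then both endpoints are full, and each lists $k$ edges no heavier than $uv$. This gives the second property.

If no vertex is full we are done, so assume $k\le n$. Consider
\[
Q(x)=\sum_{u\in V(H)}x_u+\sum_{v\text{ full}}\Bigl(1-\frac1{\sqrt k}\sum_{u\in\Lambda(v)}x_u\Bigr)^2 .
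\]
The polynomial $kQ$ has integer coefficients and $O(Nk^2)$ monomials. Let the bits have mean $1/\sqrt k$. The first sum has expectation at most $N/\sqrt k$. For a full vertex $v$, the variable $k^{-1/2}\sum_{u\in\Lambda(v)}X_u$ has mean $1$ and variance at most $1/\sqrt k$. Hence Lemma~\ref{lem:quadratic} finds $x$ with $Q(x)\le2N/\sqrt k$.

Let $p(v)$ be a vertex $u\in\Lambda(v)$ with $x_u=1$ if there is one, and any member of $\Lambda(v)$ otherwise. In the second case, $v$ contributes $1$ to the second sum. So the number of distinct pivots is at most $Q(x)$.
\end{proof}

\subsection{The Levels}

From now on $G$ has $N$ vertices, where $1\le N\le\min\{n,M/\log^{16}n\}$. Let $k_0=16^{a_0}$ be the largest power of $16$ that is at most $(M/N)^{1/3}$. For large $n$ and $T=O(\log n)$ we have
\begin{equation}\label{eq:k0}
k_0\ge\max\{\log^5n,\ (M/N)^{1/4}\},\qquad a_0\ge16,\qquad 2T\le k_0^{1/4}.
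\end{equation}
Starting from $N_0=N$, define
\[
a_{i+1}=\lfloor 9a_i/8\rfloor,\qquad k_i=16^{a_i},\qquad N_{i+1}=N_i/k_i^{1/4}.
\]
Since $k_{i+1}^2\le k_i^{9/4}$, we have
\begin{equation}\label{eq:budget}
N_ik_i^2\le Nk_0^2\qquad\text{for all }i.
\end{equation}
Let $L$ be the least index with $N_L\le k_L$. As $a_{i+1}\ge17a_i/16$, the first bound in~\eqref{eq:k0} gives $L=O(\log\log_{M/n}n)$.

For each $0\le i\le L$ we maintain a weighted graph $H_i$, called \emph{level $i$}. Its vertices are copies of vertices of $G$, at most one copy of each, and we call them \emph{nodes}. We write $w(uv)$ for the weight of an edge.

\begin{algbox}
$\textsc{Build}(G,T)$

\smallskip
Set $H_0=G$, and let $H_1,\dots,H_L$ be empty. In each iteration $t=1,\dots,T$, perform the following steps at all levels $i$ in parallel. Steps 1--4 refer to the graphs as they were at the start of the iteration.
\begin{enumerate}
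\item \textbf{Contract.} Apply Lemma~\ref{lem:contraction} to $H_i$ with $k=k_i$. Call the lists $\Lambda_t(v)$ and the cutoffs $\tau_t(v)$. For each full node $v$, let $p_t(v)$ be the level-$(i+1)$ copy of its pivot, and create this node if it is new.
\item \textbf{Shortcut.} For every node $u$, every $v\in\Lambda_t(u)$ and every $x\in\Lambda_t(v)$, create an edge $ux$ at level $i$, of weight $\max\{w(uv),w(vx)\}$.
\item \textbf{Lift.} For every edge $uv$ of $H_i$ with both endpoints full, create an edge $p_t(u)p_t(v)$ at level $i+1$, of weight $\max\{w(uv),\tau_t(u),\tau_t(v)\}$.
\item \textbf{Link.} For every full node $v$ and every iteration $t'<t$ in which $v$ was full, create an edge $p_{t'}(v)p_t(v)$ at level $i+1$, of weight $\tau_{t'}(v)$.
\item \textbf{Update.} The edges of each level are now its list edges and its newly created edges. Delete loops, and keep one lightest edge from each set of parallel edges.
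\end{enumerate}
Record all values $\tau_t(v)$ and $p_t(v)$. Store the list edges of all iterations in an \emph{archive}.
\end{algbox}

Input edges count as created in iteration $0$. We call a lift \emph{fresh} if the edge being lifted was created in the preceding iteration. Every edge has at most one fresh lift. An edge is \emph{direct} if it is an input edge or is created by the fresh lift of a direct edge.

\begin{lemma}\label{lem:size}
Level $i$ never has more than $N_i$ nodes, and no node of level $L$ is ever full. At most $M$ edges that are not direct are created in total. The procedure \textsc{Build} takes $O(T)$ rounds and $O(M)$ memory.
\end{lemma}

\begin{proof}
Level $0$ has $N_0$ nodes. If level $i$ never has more than $N_i$ nodes, then Lemma~\ref{lem:contraction} and~\eqref{eq:k0} bound the number of nodes at level $i+1$ by $T\cdot2N_i/\sqrt{k_i}\le N_{i+1}$. A node of level $L$ has fewer than $N_L\le k_L$ neighbors, so it is not full. In particular, no level above $L$ is needed.

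Consider one level in one iteration. It produces at most $N_ik_i^2$ shortcuts and at most $N_iT$ links. If a lift is not fresh, then the lifted edge was a list edge in the preceding iteration, so there are at most $N_ik_i$ such lifts. By~\eqref{eq:budget}, these three counts add up to at most $3Nk_0^2$. Every edge that is not direct arises from one of these edges by between $0$ and $L$ fresh lifts. The total number of such edges is therefore at most
\[
3T(L+1)^2Nk_0^2\le Nk_0^3\le M.
\]
The same bound covers the archive and the recorded cutoffs and pivots. At most $m$ direct edges are created in one iteration, and an older edge is present only if it was kept as a list edge. So the levels together always have $O(M)$ edges.

Step 1 takes $O(1)$ rounds by Lemma~\ref{lem:contraction}. For Step 2, make $|\Lambda_t(v)|$ copies of each list entry $(u,v)$, and let the $j$-th copy look up the $j$-th entry of $\Lambda_t(v)$. The other steps consist of $O(1)$ standard operations.
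\end{proof}

\begin{lemma}\label{lem:sound}
If an edge of weight $w$ is ever present, then its endpoints are copies of vertices that are connected in $G_w$. If $v$ is full in iteration $t$, then $v$ and $p_t(v)$ are copies of vertices that are connected in $G_{\tau_t(v)}$. Moreover, $\tau_t(v)$ is non-increasing in $t$.
\end{lemma}

\begin{proof}
Each list edge is kept, or is replaced by a parallel edge that is no heavier. So cutoffs cannot increase.

We prove the first two claims together by induction on the iteration. The first holds for input edges. The pivot of $v$ is joined to $v$ by an edge of weight at most $\tau_t(v)$, which gives the second claim. The first claim then follows for shortcuts and lifts from the definition of their weights. It follows for links because $\tau_t(v)\le\tau_{t'}(v)$.
\end{proof}

\section{Shortening Paths Across Levels}\label{sec:routes}

This section shows that $T_*$ iterations are enough for every threshold. Fix $\theta$. By \emph{time $t$} we mean the start of iteration $t$.

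Call an edge \emph{light} if its weight is at most $\theta$. Call a node $v$ of level $i$ \emph{saturated} at time $t$ if $\tau_t(v)\le\theta$, that is, if it has at least $k_i$ light edges. By Lemma~\ref{lem:sound}, a saturated node stays saturated. If $t_0$ is the first time at which $v$ is saturated, define
\[
q_\theta(v)=p_{t_0}(v).
\]
For a vertex $u$ of $G$, let $u_0$ be its copy at level $0$, and let $u_{i+1}=q_\theta(u_i)$ for as long as this is defined. We call $u_0,u_1,\dots$ the \emph{chain} of $u$. Our goal is the following statement.

\begin{lemma}\label{lem:meet}
Let $T\ge T_*$, and let $u$ and $v$ be connected in $G_\theta$. Then there is a level $i$ at which $u_i$ and $v_i$ are both defined, and are either equal or joined by a light edge of the archive.
\end{lemma}

We begin with the effect of one iteration on one edge.

\begin{lemma}\label{lem:local}
Let $xy$ be a light edge of level $i$ at time $t<T$.
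\begin{enumerate}
\item[(a)] If $x$ is unsaturated at time $t$, then $xy$ is a list edge, and there is a light edge $xy$ at time $t+1$.
\item[(b)] If $y$ is saturated at time $t$, then $x$ is saturated at time $t+1$.
\item[(c)] If $x$ and $y$ are unsaturated at time $t$, and $yz$ is a light edge at time $t$ with $z\ne x$, then there is a light edge $xz$ at time $t+1$.
\item[(d)] If $x$ and $y$ are saturated at time $t$, then at time $t+1$ there is a walk of at most three light edges from $q_\theta(x)$ to $q_\theta(y)$ at level $i+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
An unsaturated node has fewer than $k_i$ light edges, so it lists all of them. This proves (a), and together with the Shortcut step it proves (c).

For (b) we may assume that $x$ is unsaturated at time $t$, so $y\in\Lambda_t(x)$. The $k_i$ edges from $y$ to $\Lambda_t(y)$ are light. At time $t+1$, the node $x$ therefore has light edges to $y$ and to all of $\Lambda_t(y)\setminus\{x\}$. These are at least $k_i$ nodes.

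For (d), the Lift step joins $p_t(x)$ and $p_t(y)$ by a light edge, unless they are equal. Let $t_0\le t$ be the first time at which $x$ is saturated. If $q_\theta(x)\ne p_t(x)$, then $t_0<t$, and the Link step of iteration $t$ joins these two nodes by an edge of weight $\tau_{t_0}(x)\le\theta$. The same holds for $y$.
\end{proof}

Different parts of a path may rise at different speeds, so we track a walk that can move between levels.

\begin{definition}[Routes]
A \emph{route} from $u$ to $v$ at time $t$ is a walk from $u_0$ to $v_0$ with three kinds of steps. A \emph{horizontal} step follows a light edge that is present at time $t$. An \emph{up} step goes from a node $x$ to $q_\theta(x)$, and a \emph{down} step goes from $q_\theta(x)$ to $x$, where $x$ was saturated at some time before $t$. The \emph{potential} of a horizontal step at level $i$ is $12^{-i}$. The potential of the route is the sum over its horizontal steps.
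\end{definition}

A down step followed at once by an up step returns to the same node, so the two can be deleted. We always do this. As a result, any stretch of a route without horizontal steps consists of up steps followed by down steps.

At a given time, a horizontal step is \emph{hot} if at least one of its endpoints is saturated, and \emph{cold} otherwise. A route is \emph{finished} if it has no horizontal step, or if it has exactly one and that step is cold.

\begin{lemma}\label{lem:progress}
Suppose that there is an unfinished route from $u$ to $v$ of potential $\Phi$ at time $t\le T-2$. Then there is a route from $u$ to $v$ of potential at most $3\Phi/4$ at time $t+2$.
\end{lemma}

\begin{proof}
A horizontal step $xy$ can be \emph{carried} from one time to the next as follows. If an endpoint is unsaturated, keep the step, using Lemma~\ref{lem:local}(a). Otherwise \emph{raise} it: go up from $x$, follow the walk of Lemma~\ref{lem:local}(d), and go down to $y$. Raising multiplies the potential of the step by at most $3/12=1/4$. Thus carrying never increases the potential. Up and down steps stay valid at all later times.

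Write $\Phi=A+B$, where $A$ and $B$ are the total potentials of the steps that are hot and cold at time $t$.

\paragraph{Hot steps.}
Carry each hot step to time $t+1$, and carry the result to time $t+2$. If the step is not raised the first time, then both of its endpoints are saturated at time $t+1$ by Lemma~\ref{lem:local}(b). It is then raised the second time. So the hot steps are replaced by steps of total potential at most $A/4$.

\paragraph{Cold steps.}
A \emph{segment} is a maximal sequence of consecutive cold steps. It lies in one level, and all its nodes are unsaturated at time $t$. Split a segment of $r$ steps into consecutive pairs, with at most one step left over. Replace each pair by one step using Lemma~\ref{lem:local}(c), or by no step if the pair returns to its start. Keep the leftover step. At time $t+1$ this leaves at most
\[
\lceil r/2\rceil\le\frac{3r}4+\frac14
\]
steps, which we carry to time $t+2$.

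If all horizontal steps of the route lie in one segment, then $r\ge2$ because the route is unfinished. In this case $\lceil r/2\rceil\le3r/4$, and we are done.

Otherwise, for each segment $S$ there is a direction along the route in which another horizontal step occurs. Let $e(S)$ be the first such step. We claim that $e(S)$ is hot, and that its level is at most that of $S$. If $e(S)$ follows $S$ immediately, it is at the same level, and it is hot by the maximality of $S$. If not, the first step after $S$ must go down, since the end of $S$ is unsaturated. All steps before $e(S)$ then go down. So $e(S)$ starts at a saturated node of a lower level, which proves the claim.

A hot step is $e(S)$ for at most two segments, one on each side. Hence
\[
\sum_S12^{-\mathrm{level}(S)}\le2A,
\]
and the cold steps are replaced by steps of total potential at most $3B/4+A/2$. Adding the bound $A/4$ for the hot steps gives $3(A+B)/4$.
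\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:meet}]
A shortest path from $u$ to $v$ in $G_\theta$ is a route at time $1$, of potential at most $\Dth$. Apply Lemma~\ref{lem:progress} for as long as the route is unfinished. An unfinished route has potential at least $12^{-L}$. So we reach a finished route by time
\[
2\bigl(\log_{4/3}(\Dth\cdot12^L)+1\bigr)+1\le5\log\Dth+18L+3=T_*.
\]
If this route has no horizontal step, it goes up the chain of $u$ and down the chain of $v$, so $u_i=v_i$ for some $i$.

Otherwise it has a single horizontal step $xy$, and both $x$ and $y$ are unsaturated. A down step cannot end at $x$, so the route only goes up before $x$. An up step cannot start at $y$, so the route only goes down after $y$. Thus $x=u_i$ and $y=v_i$ for some $i$. By Lemma~\ref{lem:local}(a), the light edge $xy$ is a list edge, so it is in the archive.
\end{proof}

\section{Algorithms and Correctness}\label{sec:algorithms}

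We now give the query procedure, which proves Theorem~\ref{thm:structure}, and then the algorithm of Theorem~\ref{thm:main}.

\subsection{Algorithm for Threshold Queries}

\begin{algbox}
$\textsc{Query}(u,v,\theta)$

\smallskip
Start from the copies $u_0,v_0$ at level $0$. For $i=0,1,\dots,L$:
\begin{enumerate}
\item Accept if $u_i=v_i$, or if the archive has an edge $u_iv_i$ of weight at most $\theta$.
\item Reject if $q_\theta(u_i)$ or $q_\theta(v_i)$ is undefined.
\item Set $u_{i+1}=q_\theta(u_i)$ and $v_{i+1}=q_\theta(v_i)$.
\end{enumerate}
\end{algbox}

\Structure*

\begin{proof}
Run $\textsc{Build}(G,T)$, whose cost is given by Lemma~\ref{lem:size}. All queries advance through the levels together. Step 1 is a lookup of the least archived weight for a pair of nodes. To evaluate $q_\theta(x)$, we need the largest recorded cutoff of $x$ that is at most $\theta$, and the pivot from the first iteration with that cutoff. This is a predecessor lookup. So each level takes $O(1)$ rounds and $O(M)$ memory.

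By Lemma~\ref{lem:sound}, each node of the chain of $u$ is a copy of a vertex connected to $u$ in $G_\theta$. The same holds for $v$. The endpoints of a light edge are also connected in $G_\theta$. Thus every accepted query is true. The second property is Lemma~\ref{lem:meet}.
\end{proof}

\subsection{Algorithm for Minimum Spanning Forest}

Because the queries err on only one side, we can recognize the MSF by its number of edges. That number comes from Theorem~\ref{thm:forest}, whose proof in Section~\ref{sec:forest} does not use this subsection.

\begin{algbox}
$\textsc{MSF}(G)$
\begin{enumerate}
\item Replace the weights by their ranks $1,\dots,m$.
\item Apply Lemma~\ref{lem:reduce}. Let $F_0$ be the set of contracted edges and $G'$ the remaining graph. If $G'$ is empty, return $F_0$.
\item Use Theorem~\ref{thm:forest} to find the number $f$ of edges in a spanning forest of $G'$.
\item For $T=L+1,\ 2(L+1),\ 4(L+1),\dots$:
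\begin{enumerate}
\item Run $\textsc{Build}(G',T)$.
\item Let $F$ be the set of edges $uv$ of $G'$ for which $\textsc{Query}(u,v,w(uv)-1)$ rejects.
\item If $|F|=f$, return $F_0\cup F$.
\end{enumerate}
\end{enumerate}
\end{algbox}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An edge $uv$ is in the MSF of $G'$ if and only if the query $(u,v,w(uv)-1)$ is false. By Theorem~\ref{thm:structure}, the set $F$ always contains the MSF of $G'$. So the test $|F|=f$ passes exactly when $F$ is that forest. By Lemma~\ref{lem:reduce}, the output is then the MSF of $G$.

The threshold diameter of $G'$ is at most $\Dth$, so the test passes once $T\ge T_*$. All values of $T$ that we try are thus at most $2T_*=O(\log n)$. An attempt takes $O(T+L)=O(T)$ rounds, so Step 4 takes $O(T_*)$ rounds in total. Since $D\le\Dth$, the first three steps also take $O(\log\Dth+\log\log_{M/n}n)$ rounds. All steps are deterministic and use $O(M)$ memory.
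\end{proof}

\section{Spanning Forest}\label{sec:forest}

We now give every edge weight $1$, so that $\Dth=D$, and we take $\theta=1$. In this section we identify each node with the vertex of which it is a copy. All edges created by \textsc{Build} then join vertices of $G$. By Lemma~\ref{lem:sound}, they stay within components.

\subsection{Unpacking Created Edges}

\begin{lemma}\label{lem:witness}
An edge created in iteration $t\ge1$ has a \emph{witness}: a walk between its endpoints of at most three edges, all created before iteration $t$. With $O(M)$ additional words stored during \textsc{Build}, the witnesses of any $N$ edges can be retrieved in $O(1)$ rounds.
\end{lemma}

\begin{proof}
The witness of a shortcut consists of the two edges that it combines. The witness of a lift of $uv$ is the walk $p_t(u),u,v,p_t(v)$. The witness of a link is the walk $p_{t'}(v),v,p_t(v)$. Here a node is joined to its pivot by a list edge, which we record together with the pivot.

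By Lemma~\ref{lem:size}, we can afford to store the witnesses of all edges that are not direct. There may be $m(L+1)$ direct edges, so we represent them implicitly. Let $b_0(u)=u$, and let $b_j(u)$ be the pivot chosen in iteration $j$ by the copy of $b_{j-1}(u)$ at level $j-1$, if that copy exists and is full. This table has at most $N(L+1)$ entries. The direct edge that descends from the input edge $uv$ in iteration $j$ joins $b_j(u)$ and $b_j(v)$, and we name it $(uv,j)$. Its witness consists of $(uv,j-1)$ and two recorded pivot edges, which are found with $O(1)$ lookups.
\end{proof}

\begin{definition}
Let $R$ contain exactly one vertex from each component of $G$. A \emph{$t$-forest} assigns an integer height $h(x)\ge0$ to every vertex, with $h(x)=0$ for $x\in R$. It also assigns to every $x\notin R$ a \emph{parent edge} $xy$, created in iteration $t$ or earlier, such that $h(y)<h(x)$.
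\end{definition}

Following parent edges from any vertex leads to $R$, since the heights decrease. Hence the parent edges of a $0$-forest form a spanning forest of $G$.

\begin{lemma}\label{lem:unpack}
Given a $t$-forest with $t\ge1$ and heights of $O(\log n)$ bits, we can compute a $(t-1)$-forest in $O(1)$ rounds. Each height grows by a factor of at most $3$.
\end{lemma}

\begin{proof}
Let $x\notin R$ have parent edge $xy$. Take a walk $y=z_0,z_1,\dots,z_r=x$ with $1\le r\le3$ whose edges were created before iteration $t$. This is the witness of $xy$ if that edge was created in iteration $t$, and the edge itself otherwise. For $1\le j\le r$, offer $z_j$ the height $3h(y)+j$ and the parent edge $z_jz_{j-1}$.

Each vertex outside $R$ accepts an offer of least height, which defines its new height $h'$. Vertices of $R$ keep height $0$. Every $x\notin R$ receives an offer from its own walk, so
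\[
h'(x)\le3h(y)+3\le3h(x).
\]
Suppose that $z_j$ accepts the offer $3h(y)+j$. If $j=1$, then $h'(z_0)\le3h(y)<h'(z_1)$. If $j>1$, then $z_{j-1}$ is in $R$ or was offered $3h(y)+j-1$, so again $h'(z_{j-1})<h'(z_j)$. The result is therefore a $(t-1)$-forest. There are at most $3N$ offers, and they are generated and compared in $O(1)$ rounds by Lemma~\ref{lem:witness}.
\end{proof}

\subsection{Algorithm for Spanning Forest}

\begin{algbox}
$\textsc{SpanningForest}(G)$
\begin{enumerate}
\item Apply Lemma~\ref{lem:reduce} with unit weights. Let $F_0$ be the set of contracted edges and $G'$ the remaining graph. If $G'$ is empty, return $F_0$.
\item For $T=L+1,\ 2(L+1),\ 4(L+1),\dots$:
\begin{enumerate}
\item Run $\textsc{Build}(G',T)$, and let $\mathcal A$ be the graph of archived edges on $V(G')$.
\item Label each vertex with the least vertex within distance $2L+1$ of it in $\mathcal A$.
\item If every edge of $G'$ has equal labels at its two ends, leave the loop.
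\end{enumerate}
\item Let $R$ be the set of labels. Compute a breadth-first forest of $\mathcal A$ from $R$, with the distances as heights.
\item Apply Lemma~\ref{lem:unpack} for $t=T,T-1,\dots,1$. Return $F_0$ together with the parent edges.
\end{enumerate}
\end{algbox}

\Forest*

\begin{proof}
Suppose that $T\ge T_*$, and let $u$ and $v$ be in the same component of $G'$. Each step along a chain corresponds to an archived list edge. By Lemma~\ref{lem:meet}, the distance between $u$ and $v$ in $\mathcal A$ is therefore at most $2L+1$. So every vertex is labeled with the least vertex of its component, and the test passes. Steps 2(b) and 3 each consist of $2L+1$ steps of propagation along the edges of $\mathcal A$, and take $O(L+1)$ rounds. Thus the loop ends with $T\le2T_*$, after $O(T_*)$ rounds.

Whenever the test passes, the labels are constant on each component of $G'$, and each label lies in its component. So $R$ has exactly one vertex in each component. Every vertex is within distance $2L+1$ of $R$ in $\mathcal A$, so Step 3 produces a $T$-forest with heights at most $2L+1$.

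During Step 4 the heights are at most $(2L+1)3^T$. They have $O(\log n)$ bits because $T=O(\log n)$. By Lemma~\ref{lem:unpack}, after $O(T)$ rounds we have a $0$-forest, whose parent edges form a spanning forest of $G'$. Adding the contracted forest $F_0$ gives a spanning forest of $G$. The total number of rounds is $O(\log D+\log\log_{M/n}n)$.
\end{proof}

\begin{thebibliography}{DDKPSS20}

\bibitem[AS87]{AS87}
B.~Awerbuch and Y.~Shiloach.
New connectivity and MSF algorithms for shuffle-exchange network and PRAM.
\emph{IEEE Transactions on Computers}, 1987.

\bibitem[ASSWZ18]{ASSWZ18}
A.~Andoni, Z.~Song, C.~Stein, Z.~Wang, and P.~Zhong.
Parallel graph connectivity in log diameter rounds.
In \emph{FOCS}, 2018.

\bibitem[BDELM19]{BDELM19}
S.~Behnezhad, L.~Dhulipala, H.~Esfandiari, J.~{\L}\k{a}cki, and V.~Mirrokni.
Near-optimal massively parallel graph connectivity.
In \emph{FOCS}, 2019.

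\bibitem[BLMOU23]{BLMOU23}
A.~Balliu, R.~Latypov, Y.~Maus, D.~Olivetti, and J.~Uitto.
Optimal deterministic massively parallel connectivity on forests.
In \emph{SODA}, 2023.

\bibitem[CC22]{CC22}
S.~Coy and A.~Czumaj.
Deterministic massively parallel connectivity.
In \emph{STOC}, 2022.

\bibitem[CCMM24]{CCMM24}
S.~Coy, A.~Czumaj, G.~Mishra, and A.~Mukherjee.
Log diameter rounds MST verification and sensitivity in MPC.
In \emph{SPAA}, 2024.

\bibitem[CDP20]{CDP20}
A.~Czumaj, P.~Davies, and M.~Parter.
Graph sparsification for derandomizing massively parallel computation with low space.
In \emph{SPAA}, 2020.

\bibitem[CHL01]{CHL01}
K.~W. Chong, Y.~Han, and T.~W. Lam.
Concurrent threads and optimal parallel minimum spanning trees algorithm.
\emph{Journal of the ACM}, 2001.

\bibitem[DDKPSS20]{DDKPSS20}
L.~Dhulipala, D.~Durfee, J.~Kulkarni, R.~Peng, S.~Sawlani, and X.~Sun.
Parallel batch-dynamic graphs: Algorithms and lower bounds.
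In \emph{SODA}, 2020.

\bibitem[EM21]{EM21}
M.~Elkin and S.~Matar.
Deterministic PRAM approximate shortest paths in polylogarithmic time and slightly super-linear work.
In \emph{SPAA}, 2021.

\bibitem[FGG22]{FGG22}
M.~Fischer, J.~Giliberti, and C.~Grunau.
Improved deterministic connectivity in massively parallel computation.
In \emph{DISC}, 2022.

\bibitem[Goo99]{Goo99}
M.~T. Goodrich.
Communication-efficient parallel sorting.
\emph{SIAM Journal on Computing}, 1999.

\bibitem[GSZ11]{GSZ11}
M.~T. Goodrich, N.~Sitchinava, and Q.~Zhang.
Sorting, searching, and simulation in the MapReduce framework.
In \emph{ISAAC}, 2011.

\bibitem[KSV10]{KSV10}
H.~Karloff, S.~Suri, and S.~Vassilvitskii.
A model of computation for MapReduce.
In \emph{SODA}, 2010.

\bibitem[LPPP05]{LPPP05}
Z.~Lotker, B.~Patt-Shamir, E.~Pavlov, and D.~Peleg.
Minimum-weight spanning tree construction in $O(\log\log n)$ communication rounds.
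\emph{SIAM Journal on Computing}, 2005.

\bibitem[LTZ20]{LTZ20}
S.~C. Liu, R.~E. Tarjan, and P.~Zhong.
Connected components on a PRAM in log diameter time.
In \emph{SPAA}, 2020.

\bibitem[Lub93]{Lub93}
M.~Luby.
Removing randomness in parallel computation without a processor penalty.
\emph{Journal of Computer and System Sciences}, 1993.

\bibitem[Now21]{Now21}
K.~Nowicki.
A deterministic algorithm for the MST problem in constant rounds of congested clique.
In \emph{STOC}, 2021.

\bibitem[TZ05]{TZ05}
M.~Thorup and U.~Zwick.
Approximate distance oracles.
\emph{Journal of the ACM}, 2005.

\end{thebibliography}

\end{document}
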